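\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{Almost Complete Excitable Networks in Continuous Time Recurrent Neural Networks of Logarithmic Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A continuous time recurrent neural network (CTRNN) can compute by moving between stable equilibria in response to small perturbations. Ashwin and Postlethwaite showed that $N$ cells with a piecewise affine activation function can realise in this way any directed graph on $N$ vertices that has no loops of order one or two and no $\Delta$-cliques. We prove that $\log_3N+O(1)$ cells suffice, with no restriction on the graph. The activation function is fixed in advance and may be piecewise affine or logistic, and the thresholds may be arbitrarily small. The realisation holds for an open set of weights and is \emph{almost complete}: almost every small perturbation either decays or causes a transition along an edge. The number of cells is optimal up to an additive constant for the piecewise affine function. For the logistic function, a variant is optimal up to a factor $1+o(1)$. We also prove the conjecture of Ashwin and Postlethwaite that their four-weight construction can be made almost complete, and extend it to graphs with $\Delta$-cliques.

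\medskip\noindent
\textbf{Keywords} Continuous Time Recurrent Neural Network $\cdot$ Excitable Network Attractor $\cdot$ Almost Complete Realisation
\end{abstract}

\section{Introduction}
\label{sec:intro}

A neural system that evolves continuously can still compute with finitely many states. The states may be stable equilibria, with small inputs pushing the system out of one basin of attraction and into another. The \emph{excitable network attractors} of \cite{AP16} make this precise. They have been identified in trained recurrent networks \cite{CAL20} and used to embed Turing machines in differential equations \cite{AP18,PAE24}. Three questions arise for any class of neural models: which transition graphs occur, whether unintended transitions can be excluded, and how many cells are needed.

We study these questions for the input-free continuous time recurrent neural network (CTRNN) \cite{Beer95}
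\begin{equation}\label{eq:ctrnn}
\dot y_i=-y_i+\sum_{j=1}^n w_{ij}\phi(y_j),\qquad i=1,\dots,n.
\end{equation}
Write $\sigma(r)=\min\{1,\max\{0,r\}\}$. The activation function $\phi$ is one of
\begin{equation}\label{eq:phi}
\phi_S(y)=\frac{1}{1+e^{-(y-\theta)/\epsilon}},\qquad
\phi_P(y)=\sigma\Big(\frac{y-\theta}{4\epsilon}+\frac12\Big),
\end{equation}
where $\epsilon>0$ and $\theta\in\R$ are arbitrary and are fixed throughout.

Ashwin and Postlethwaite \cite[Theorem 1]{AP21} considered graphs on $N$ vertices with no loops of order one or two and no $\Delta$-cliques (triples $i\to j\to k$ with $i\to k$). They realised every edge as an excitable connection of small amplitude $\delta$, using $N$ cells, four distinct weights and the function $\phi_P$ with $\epsilon$ proportional to $\delta$. Their theorem does not exclude additional transitions. They conjectured that the realisation can be made almost complete for a fixed activation function \cite[Conjecture 1]{AP21}. They also left open the smooth case, and the use of denser encodings with many more states than cells. The closest later work that we know of is by Fadera and Ashwin \cite{FA24}, who obtain arbitrary sensitivity with a suitable fixed activation function, and weights for which erroneous transitions have small probability. Recent realisation results for other classes of vector field include \cite{GS26,GL26}. For discrete time networks of threshold units, the number of neurons needed to simulate automata with $N$ states and binary inputs is of order $\sqrt N$ \cite{HH96,Indyk95}.

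Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:method}, gives an almost complete realisation of every directed graph with $\log_3N+O(1)$ cells, for both functions in \eqref{eq:phi}. For $\phi_P$, no graph on $N$ vertices can be realised with fewer than $\log_3N$ cells. Theorem~\ref{thm:smooth} shows that for $\phi_S$, too, prescribing the transitions requires asymptotically no more cells than having $N$ stable equilibria. Theorem~\ref{thm:four} proves the conjecture of \cite{AP21} in a stronger form.

Several ingredients come from earlier work. Iterating a sawtooth map to get exponentially many affine pieces from few units is used in \cite{Tel16}. Storing data in the digits of one weight follows \cite{SS94}, and iterating a map by alternately updating two registers follows \cite{Bra95}. Cells that carry affine images of other variables appear in \cite{FN93}. Here these devices have to be combined so that the whole network comes to rest after each transition, and so that we control all trajectories from a ball outside a null set.

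Section~\ref{sec:ex} constructs the subnetworks that store the current vertex, and Section~\ref{sec:discuss} discusses the limits of the results. Formal definitions are in Appendix~\ref{app:def}, and the longer proofs are in Appendices~\ref{app:prop} and~\ref{app:four}.

\section{Construction of a CTRNN with an almost complete network attractor}
\label{sec:method}

Let $G$ be a directed graph on the vertices $1,\dots,N$, and write $k\to l$ for an edge. A \emph{sink} is a linearly stable equilibrium. For $\phi_P$ this includes the requirement that no component lies at a corner $\theta\pm2\epsilon$. Distinct sinks $\xi_1,\dots,\xi_N$ \emph{realise} $G$ for amplitude $\delta$ if, for $k\ne l$, the ball $B_\delta(\xi_k)$ meets the basin of $\xi_l$ exactly when $k\to l$. The realisation is \emph{almost complete} if the basins of these sinks cover each ball up to a null set. Every ball meets the basin of its own centre, so loops of order one play no role and we ignore them.

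\subsection{Realisation of arbitrary directed graphs with few cells}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for any directed graph $G$ with $N$ vertices.
\begin{itemize}
\item[(a)] Let $\phi=\phi_P$ or $\phi=\phi_S$. There are $n\le\log_3N+C$ and $\delta_c>0$ such that, for each $0<\delta<\delta_c$, there is a non-empty open set $W_{\mathrm{ex}}\subset\R^{n\times n}$ of weight matrices for which \eqref{eq:ctrnn} has an almost complete realisation of $G$ for amplitude $\delta$. The connections have thresholds in $[0.9\,\delta,\delta)$, and the distances between the sinks $\xi_k$ have a positive lower bound independent of $\delta$.
\item[(b)] If $\phi=\phi_P$, then every realisation of $G$ by \eqref{eq:ctrnn} has $n\ge\log_3N$.
\end{itemize}
\end{theorem}

The construction separates the storage of a vertex from the choice of the next one. Consider a CTRNN with a constant input $I$ and $q\ge1$ control channels,
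\begin{equation}\label{eq:memory}
\dot x=f(x)+Bu(t),\qquad f(x)=-x+M\phi(x)+I,\qquad x\in\R^m,\ u\in\R^q,
\end{equation}
where $\phi$ acts componentwise. We call \eqref{eq:memory} a \emph{memory of type $(m,q,N)$} if $f$ has distinct sinks $p_1,\dots,p_N$ with the following property: for every initial state and every $l$, some continuous $u$ with compact support in $(0,\infty)$ makes the solution converge to $p_l$. Since basins are open, it is enough to reach the basin of $p_l$ in finite time with a bounded piecewise continuous control.

\begin{proposition}\label{prop:main}
There is an absolute constant $C_0$ such that, if a memory of type $(m,q,N)$ exists, then Theorem~\ref{thm:main}(a) holds with the bound $n\le m+C_0q$.
\end{proposition}

The proof is in Appendix~\ref{app:prop}, and it runs as follows. One cell is made sensitive on the scale $\delta$. A large enough displacement of this cell flips a bistable cell, which switches on a controller. The controller combines the current vertex and the size of the displacement into a real number, and a second bistable cell rounds that number to an integer. The integer selects a control that writes the next vertex into the memory, after which the controller switches itself off. All the data about $G$ lie in one continuous feedback function, which $O(q)$ cells evaluate by scanning rapidly through a table of its values. The only possible failure is that one of the two bistable cells stays undecided for ever. Volume expands along such trajectories, so they form a null set.

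\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:saw} below, with $j=\lceil\log_3 2N\rceil$, gives a memory of type $(m,1,N)$ with $m\le\log_3N+3$. Proposition~\ref{prop:main} then gives (a). For (b), the hyperplanes $y_i=\theta\pm2\epsilon$ divide $\R^n$ into $3^n$ open boxes. The vector field is affine on each box, so each contains at most one sink.
\end{proof}

\subsection{Optimality for smooth nonlinearities}

The proof of Theorem~\ref{thm:main}(b) does not apply to $\phi_S$. Let $m(N)$ be the least $n$ for which some system \eqref{eq:ctrnn} with $\phi=\phi_S$ has at least $N$ sinks. Every realisation of a graph with $N$ vertices needs at least $m(N)$ cells, and this bound is asymptotically attained.

\begin{theorem}\label{thm:smooth}
For $\phi=\phi_S$, Theorem~\ref{thm:main}(a) also holds with $n\le(1+o(1))\,m(N)$ as $N\to\infty$, uniformly in $G$.
\end{theorem}

\begin{proof}
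Let $\mathcal S(n)$ be the supremum of the number of sinks of \eqref{eq:ctrnn} with $n$ cells. By Khovanskii's theorem \cite{Kho91}, the number of non-degenerate real solutions of $n$ polynomial equations in $y_1,\dots,y_n$ and $n$ exponentials of linear forms is bounded in terms of $n$ and the degrees alone. Thus $\mathcal S(n)<\infty$ and $m(N)\to\infty$. Uncoupled products give $\mathcal S(n+n')\ge \mathcal S(n)\mathcal S(n')$, so $\mathcal S(n)^{1/n}$ converges to its supremum $\kappa$. Theorem~\ref{thm:main} gives $3\le\kappa\le\infty$. Taking $B$ to be the identity gives a memory of type $(n,n,\mathcal S(n))$.

Suppose that $\kappa<\infty$, so that $m(N)\ge\log N/\log\kappa$. For fixed large $r$, Lemma~\ref{lem:prod} gives memories of type $(jr,r,\mathcal S(r)^j)$ for all $j$. By Proposition~\ref{prop:main}, it is enough to use $r\log N/\log \mathcal S(r)+(C_0+1)r$ cells. The claim follows because $r^{-1}\log \mathcal S(r)\to\log\kappa$.

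Suppose that $\kappa=\infty$. Fix an integer $D\ge 2$, and put $m=m(N)$ and $m'=\lceil m/D\rceil$. Lemma~\ref{lem:order} gives a memory of type $(m,m'+1,\lceil N/D^m\rceil)$. For large $N$ we have $\mathcal S(m')\ge D^{Dm'}\ge D^m$, so there is also one of type $(m',m'+1,D^m)$. By Lemma~\ref{lem:prod} and Proposition~\ref{prop:main}, it is enough to use $m+m'+C_0(m'+1)$ cells. The claim follows because $D$ is arbitrary.
\end{proof}

\subsection{Almost complete realisation with four weights}

For a graph with no loops of order one or two, the weight matrix of \cite{AP21} is
\begin{equation}\label{eq:four}
w_{ii}=w_s,\qquad w_{ij}=w_p\ \text{ if } j\to i,\qquad w_{ij}=w_m\ \text{ if } i\to j,\qquad w_{ij}=w_t\ \text{ otherwise}.
\end{equation}

\begin{theorem}\label{thm:four}
Let $\phi=\phi_P$. For any $\epsilon>0$, $\theta\in\R$ and $\delta>0$ there is a non-empty open set of $(w_s,w_m,w_t,w_p)\in\R^4$ with the following property. For every directed graph $G$ on $N$ vertices with no loops of order one or two, system \eqref{eq:ctrnn} with $n=N$ and weights \eqref{eq:four} has an almost complete realisation of $G$ for amplitude $\delta$, with thresholds in $(0.9\,\delta,\delta)$.
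\end{theorem}

Conjecture 1 of \cite{AP21} is the case where $\epsilon$ and $\delta$ are small, $\theta>0$ and $G$ has no $\Delta$-cliques. (As in Theorem 1 of that paper, its ``threshold $\delta$'' is the bound on the size of the perturbations.) The proof is in Appendix~\ref{app:four}. The weights are chosen so that a perturbation can excite only one new cell, and so that the old and new cells are active together too briefly to excite a third.

\section{Examples of memories}
\label{sec:ex}

\subsection{A sawtooth memory}

We first show that a single cell can imitate the identity or the function $\sigma$. For both activation functions,
\begin{equation}\label{eq:lin}
\mathcal L_\nu(r):=\frac{4\epsilon}{\nu}\Big(\phi(\theta+\nu r)-\frac12\Big)\longrightarrow r\qquad(\nu\to0)
\end{equation}
in $C^1$ on bounded sets. Next, for $K>0$ and constant $\ell$, the equation
\begin{equation}\label{eq:gate}
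\dot g=-g+K(\ell-\phi(g))
\end{equation}
contracts at rate at least one. Its equilibrium $\bar g(\ell)$ is a $K$-Lipschitz function of $\ell$. Put $\sigma_K(\ell)=\phi(\bar g(\ell))$.

\begin{lemma}\label{lem:gate}
As $K\to\infty$, $\sigma_K\to\sigma$ uniformly on $\R$, and in $C^1$ on compact subsets of $\R\setminus\{0,1\}$.
\end{lemma}

\begin{proof}
We have $\ell-\sigma_K(\ell)=\bar g/K$ and $\sigma_K\in[0,1]$. If $|\bar g|\le\sqrt K$, then $|\sigma_K(\ell)-\sigma(\ell)|\le K^{-1/2}$. If $\bar g>\sqrt K$, then both values lie in $[\phi(\sqrt K),1]$. If $\bar g<-\sqrt K$, then both lie in $[0,\phi(-\sqrt K)]$. This proves uniform convergence. Also $\sigma_K'=K\phi'(\bar g)/(1+K\phi'(\bar g))$. For $\ell$ in a compact subset of $(0,1)$ and large $K$, $\phi'(\bar g)$ is bounded away from zero. For $\ell\notin[0,1]$ we have $|\bar g|\ge K\dist(\ell,[0,1])$, so $K\phi'(\bar g)\to0$.
\end{proof}

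\begin{lemma}\label{lem:saw}
For each $j\ge1$ there is a memory of type $(j+1,\,1,\,(3^j+1)/2)$.
\end{lemma}

\begin{proof}
Let $\Psi(r)=3r-2\sigma(3r-1)$, and define $\Psi_K$ in the same way with $\sigma_K$ in place of $\sigma$. For $0\le i<3^j$, the iterate $\Psi^j$ maps $[i3^{-j},(i+1)3^{-j}]$ affinely onto $[0,1]$, and it is increasing when $i$ is even. At the midpoint of such an interval, none of the $j$ arguments of $\sigma$ is $0$ or $1$. By Lemma~\ref{lem:gate}, for large $K$ the equation $\Psi_K^j(r)=\frac12$ has $(3^j+1)/2$ solutions near these midpoints at which $(\Psi_K^j)'>0$.

Put $r_0=r$ and $r_i=3r_{i-1}-2\phi(g_i)$, and consider
\[
\dot r=-r+\big\{r+\mu(\tfrac12-r_j)\big\}+u,\qquad
\dot g_i=-g_i+\big\{K(3r_{i-1}-1-\phi(g_i))\big\},\quad 1\le i\le j.
\]
When the $g_i$ are at equilibrium we have $r_j=\Psi_K^j(r)$, so each solution above gives an equilibrium for $u=0$. The $g$-block of the Jacobian is triangular, with diagonal entries at most $-1$. For small $\mu>0$, therefore, $j$ eigenvalues are close to these entries. By the Schur complement formula, the remaining one is $-\mu(\Psi_K^j)'(r)+o(\mu)$. So these equilibria are sinks. They persist when $r$ is replaced by $\mathcal L_\nu(r)$ throughout the braces, for small $\nu$. In the variables $(\theta+\nu r,g_1,\dots,g_j)$ the system then has the form \eqref{eq:memory}.

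To reach a given sink, use $u$ to bring $r$ to its value at that sink and hold it there. The equations for $g_1,\dots,g_j$ form a cascade of contractions, so these variables converge in turn to their values at the sink.
\end{proof}

\subsection{Products of memories}

The next two lemmas are needed only for Theorem~\ref{thm:smooth}.

\begin{lemma}\label{lem:prod}
Memories of types $(m_1,q,N_1)$ and $(m_2,q,N_2)$ give a memory of type $(m_1+m_2,q,N_1N_2)$.
\end{lemma}

\begin{proof}
Leave the two systems uncoupled and drive them by $B_1u$ and $\varsigma B_2u$, where $\varsigma>0$. Let $\mathcal A$ be a compact absorbing set for the first system without control. By compactness, a finite family of controls suffices to steer every point of $\mathcal A$ to every one of the $N_1$ sinks. Choose $\varsigma$ so small that none of these controls changes the limit of the second system, if that system starts near one of its $N_2$ sinks. To reach a pair of sinks, first steer the second system, using its control divided by $\varsigma$. Wait until it is near its sink and the first system is in $\mathcal A$. Then apply a control from the finite family.
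\end{proof}

\subsection{Memories from arbitrary networks}

\begin{lemma}\label{lem:order}
If \eqref{eq:ctrnn} has $N$ sinks for $n=m$ and some weight matrix $M$, then for each integer $D\ge1$ there is a memory of type $(m,\lceil m/D\rceil+1,\lceil N/D^m\rceil)$.
\end{lemma}

\begin{proof}
Divide the cells into $\lceil m/D\rceil$ groups of size at most $D$. There are at most $D^m$ ways to rank the cells within all the groups. So for some ranking, at least $N/D^m$ of the sinks $p$ have outputs $\phi([p]_i)$ that are non-increasing with rank in each group. We show that these sinks can be reached. If cell $i$ has rank $k\ge1$ in group $c$, put $[Bw]_i=w_c-kw_0$.

Let $w(t)$ be smooth with compact support in $(0,T)$, and take $u=\dot w+w$. Then $\bar x=x-Bw$ solves $\dot{\bar x}=-\bar x+M\phi(\bar x+Bw)$, so it is bounded independently of $w$. Fix one of the sinks $p$ above, and let $\chi_i(t)$ be $1$ if $\phi([p]_i)$ exceeds the fractional part of $\Omega t$, and $0$ otherwise. In each group, the cells with $\chi_i=1$ form an initial segment of the ranking. Outside a subset of $(0,T)$ of small measure, take $w_0=A$ and $w_c=A(\frac12+\sum_{i\in c}\chi_i)$. Then $[Bw]_i\ge A/2$ if $\chi_i=1$, and $[Bw]_i\le-A/2$ otherwise.

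So $\phi(x_i)$ can be made arbitrarily close to $\chi_i$ in $L^1(0,T)$. Moreover, $\chi_i\to\phi([p]_i)$ weakly as $\Omega\to\infty$. Since $M\phi(p)=p$, we can make $x(T)=\bar x(T)$ arbitrarily close to $e^{-T}x(0)+(1-e^{-T})p$. For large $T$ this point is in the basin of $p$.
\end{proof}

\section{Discussion}
\label{sec:discuss}

For the piecewise affine activation function, Theorem~\ref{thm:main} determines the number of cells needed to realise any given graph, up to an additive constant. The answer does not depend on the edges, nor on whether almost completeness is required. In particular, loops of order two and $\Delta$-cliques are no obstruction to a robust realisation by a CTRNN.

The saving in cells is paid for in precision. About $N^2$ bits describing $G$ are held in $O(\log^2N)$ weights. These weights are large and finely tuned, and we give no estimate for $\delta_c$ or for the size of $W_{\mathrm{ex}}$. We have not optimised $C$. For small graphs without loops of order two, Theorem~\ref{thm:four} uses fewer cells and has explicit weights.

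Two questions about the smooth activation function are not settled here. We do not know whether Theorem~\ref{thm:smooth} can be sharpened to $m(N)+O(1)$. We have also not proved a smooth version of Theorem~\ref{thm:four}, with $N$ cells and only four weights.

\appendix

\section{Definition of almost complete excitable network}
\label{app:def}

We follow \cite{AP16,AP21}. Almost completeness was introduced for heteroclinic networks in \cite{ACL20}. Let $\Phi_t$ be the flow of \eqref{eq:ctrnn}, $W^s(\xi)$ the basin of a sink $\xi$, and $B_\delta(\xi)$ the open Euclidean ball. There is an \emph{excitable connection for amplitude $\delta$} from $\xi_k$ to $\xi_l\neq\xi_k$ if $B_\delta(\xi_k)\cap W^s(\xi_l)\ne\emptyset$. Its \emph{threshold} is the infimum of such $\delta$. The \emph{excitable network} on $\xi_1,\dots,\xi_N$ is
\[
\Sigma=\bigcup_{k,l}\ \bigcup_{t\ge0}\Phi_t\big(B_\delta(\xi_k)\cap W^s(\xi_l)\big).
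\]
It \emph{realises} $G$ if its connections correspond exactly to the edges between distinct vertices. It is \emph{almost complete} if $\bigcup_kB_\delta(\xi_k)\setminus\Sigma$ has Lebesgue measure zero.

\section{Proof of Proposition~\ref{prop:main}}
\label{app:prop}

Fix $G$ and a memory \eqref{eq:memory}. In this appendix $|\cdot|$ is the maximum norm, and differential inequalities for Lipschitz functions hold almost everywhere. Since $p_k=M\phi(p_k)+I$, the vectors $\phi(p_k)$ are distinct. Choose a linear combination $\rho$ of the $\phi(x_i)$ that takes distinct values $\rho_k$ at the points $p_k$.

\subsection{The controller}

We add five scalar variables to the memory:
\begin{equation}\label{eq:ctrl}
\begin{aligned}
\dot s&=-s+u_s, & \dot a&=-a+\alpha+3s, & \dot b&=-b+\beta-2+u_b,\\
\dot\tau&=-\tau+u_\tau,\quad & \dot v&=-v+u_v, & \dot x&=f(x)+Bu_x .
\end{aligned}
\end{equation}
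Here $u=(u_s,u_b,u_\tau,u_v,u_x)\in\R^{q+4}$, and ideally $\alpha=\sgn a$ and $\beta=\sgn b$. For $u=0$ there are rest states $\mathbf r_k=(0,-1,-3,0,0,p_k)$.

Suppose that $u=0$ and that $s$ is displaced from rest to $s_0$. Then $a=-1+3s_0te^{-t}$ until it vanishes. For $s_0>e/3$ it vanishes at a time $t'<1$. At that time $3s=1/t'>1$, so $a$ crosses zero transversally whatever the value of $\alpha\in[-1,1]$. Afterwards $a$ has the extra term $2(1-e^{t'-t})$, and it reaches $\frac12$ at a time $t_0$. Both $t'$ and $t_0$ decrease as $s_0$ increases, so $s(t_0)=s_0e^{-t_0}$ is strictly increasing in $s_0$. Fix displacements $e/3<s_1<\dots<s_N<1$, and let $\hat s_1<\dots<\hat s_N$ be the corresponding values of $s(t_0)$.

Choose continuous functions $V_1:\R\to\R$ and $V_2:\R\to[1,N]$ with $V_1(\rho_k)=(k-1)N$ and $V_2(\hat s_l)=l$. For $j=(k-1)N+l$ with $1\le k,l\le N$, let $U_j$ be a control steering $p_k$ to $p_l$ if $k\to l$, and let $U_j=0$ otherwise. Choose $T$ so that all the $U_j$ vanish outside $(0,T)$. Let $\psi\ge0$ be continuous, with support in $(0,1)$ and integral one.

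Put $z=(s,b,\tau,v,\rho)$ and $V=V_1(\rho)+V_2(se^\tau)$. Let $u=F(z)$ be the continuous feedback that turns \eqref{eq:ctrl} into
\begin{equation}\label{eq:run}
\begin{aligned}
\dot s&=-s-10^5\sigma(\tau-T-10),\\
\dot b&=-b+\beta+50\,\psi(\tau)\cos\pi V,\\
\dot\tau&=\min\{1,\max\{3-\tau,\,4|b|-2\}\},\\
\dot v&=\psi(\tau)V+\sigma(\tau-1)\,(\cos\pi v-2b)\sin\pi v,\\
\dot x&=f(x)+B\textstyle\sum_j\sigma(3-6|v-j|)\,U_j(\tau-10),
\end{aligned}
\end{equation}
with the equation for $a$ unchanged. We use \eqref{eq:run} only where $|s|\le10^5+2$, $|b|\le4+50\max\psi$, $|\tau|\le T+12$ and $|v|\le N^2+1$, and $\rho$ is always bounded. We modify $F$ outside a cube containing these values so that it is bounded and continuous, and put $R=\sup|F|+1$.

An \emph{$\eta$-solution from $(k,s_0)$}, where $|s_0|\le1$, consists of $C^1$ functions $(s,a,b,\tau,v,x)$ and continuous functions $\alpha,\beta,u$ on $[0,\infty)$ with the following properties.
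\begin{itemize}
\item[(i)] The initial value is within $\eta$ of $(s_0,-1,-3,0,0,p_k)$.
\item[(ii)] Equations \eqref{eq:ctrl} hold with error at most $\eta$. Also $|\alpha|\le1$, and $|\alpha-\sgn a|\le\eta$ when $|a|\ge\eta$. The same holds for $\beta$ and $b$.
\item[(iii)] We have $|u|\le R$, and $u=0$ whenever $a\le\frac12$.
\item[(iv)] If $t_0$ is the first time at which $a=\frac12$, then $|u(t)-F(z(t))|\le\eta$ for every $t\ge t_0+\eta$ such that $a\ge\frac12+\frac\eta4$ on $[t_0+\eta,t]$.
\end{itemize}
In the next lemma, $o(1)$ denotes a quantity that tends to zero with $\eta$, uniformly over all $\eta$-solutions. An $\eta$-solution \emph{settles at $l$} if it eventually stays within $o(1)$ of $\mathbf r_l$. It \emph{stalls} if $|a|\le\frac18$ and $|\dot a-\alpha|\le\frac14$ for all large $t$, or if the same holds for $b$ and $\beta$.

\begin{lemma}\label{lem:ctrl}
For small $\eta$, every $\eta$-solution from $(k,s_0)$ stalls, or settles at $k$, or settles at some $l$ with $k\to l$. If $s_0\le0.9$, it settles at $k$. If $s_0=s_l$ and $k\to l$, it settles at $l$.
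\end{lemma}

\begin{proof}
\emph{Stage 1: triggering.} This stage uses only (i)--(iii). Until $t_0$, which may be infinite, we have $u=0$. So $s=s_0e^{-t}+o(1)$, and $(b,\tau,v,x)$ stays within $o(1)$ of $(-3,0,0,p_k)$. If $s_0\le0.9$, then $a=-1+3s_0te^{-t}+o(1)$ for all time, because $2.7<e$. The solution then settles at $k$. If $s_0=0$, it is within $o(1)$ of $\mathbf r_k$ at all times.

Suppose that $t_0=\infty$. For $t\ge4$ we have $|3s|<0.06$. Hence $\dot a>0.4$ when $\frac18\le a\le\frac12$, and $\dot a<0$ when $a=-\frac18$. So either $|a|<\frac18$ for all $t\ge4$ and the solution stalls, or eventually $a\le-\frac18$ and it settles at $k$.

Now suppose that $t_0<\infty$. Then $s_0>0.9$, so $\hat s:=s(t_0)$ lies in $[-o(1),1+o(1)]$. If $s_0=s_l$, transversality gives $\hat s=\hat s_l+o(1)$. Since $u$ is bounded,
\begin{equation}\label{eq:cross}
\dot a\ge\tfrac13\qquad\text{on }[t_0,t_0+\eta],
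\end{equation}
and the state changes by $o(1)$ on this interval.

\emph{Stage 2: reading.} Measure time from $t_0$. As long as $s\ge-0.01$, the variable $a$ cannot return to $\frac12+\frac\eta4$, so by (iv) equations \eqref{eq:run} hold with error $o(1)$. As long as they do and $\tau\le T+10$, we have $s=\hat se^{-t}+o(1)$. So \eqref{eq:run} holds with error $o(1)$ from time $\eta$ until $\tau$ reaches $T+10$. Also $x=p_k+o(1)$ until $\tau$ reaches $10$.

For $\tau\le2$ we have $\dot\tau=1+o(1)$. So $\tau$ reaches $1$ at a time $t_1=1+o(1)$, and until then $V=V_0+o(1)$, where $V_0=(k-1)N+V_2(\hat s)$. Therefore $v(t_1)=V_0+o(1)$ and
\[
b(t_1)=-3e^{-1}+\int_0^1e^{t-1}\beta\,dt+50\cos(\pi V_0)\int_0^1e^{t-1}\psi(t)\,dt+o(1).
\]
The first two terms together have modulus less than $2$, and the last integral is at least $1/e$. It follows that
\begin{equation}\label{eq:sign}
\cos\pi V_0\ge\tfrac14\ \Rightarrow\ b(t_1)>2,\qquad \cos\pi V_0\le-\tfrac14\ \Rightarrow\ b(t_1)<-2 .
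\end{equation}

\emph{Stage 3: rounding.} After $t_1$ we have $\tau\ge1$, so $\dot b=-b+\beta+o(1)$. While $|b|<\frac18$, the variable $\tau$ stays below $4$. If this lasts for ever, the solution stalls. Otherwise, let $t_2\ge t_1$ be the first time with $|b|\ge\frac18$. We treat the case $b(t_2)>0$. The other case is the same, with odd integers in place of even ones.

In this case $b\ge-\frac18$ from $t_1$ on, and $b\ge\frac34$ from $t_2+2$ on. By \eqref{eq:sign}, the function $\gamma=\cos\pi v$ has $\gamma(t_1)\ge-\frac14-o(1)$. It satisfies
\[
\dot\gamma=\pi\sigma(\tau-1)(1-\gamma^2)(2b-\gamma)+o(1).
\]
Thus $\dot\gamma\ge-o(1)$ whenever $\gamma\le-\frac14$. After a time $1+o(1)$ we have $\tau\ge2$, and from then on $\dot\gamma>0$ whenever $\gamma=-\frac12$. So $\gamma$ stays above $-\frac12$, which means that $v$ stays within $\frac23$ of a single even integer $j$. Since $|j-V_0|\le\frac23+o(1)$, we have $j=(k-1)N+l$ for some $1\le l\le N$. If $s_0$ is one of $s_1,\dots,s_N$, then $l$ is its index.

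From $t_2+2$ on, $\dot\tau=1+o(1)$, and $|v-j|$ decreases at rate at least $\frac12\sin\frac\pi4-o(1)>\frac13$ whenever it is at least $\frac14$. So $|v-j|\le\frac14$ from time $t_2+4$ on. At that time $\tau<9$.

\emph{Stage 4: writing.} While $\tau$ runs from $10$ to $T+10$, the memory starts within $o(1)$ of $p_k$ and receives the control $U_j$ with error $o(1)$. It ends within $o(1)$ of a point, depending only on $j$, in the basin of $p_{l'}$. Here $l'=l$ if $k\to l$, and $l'=k$ otherwise.

\emph{Stage 5: switching off.} When $\tau=T+10$, more than $9$ units of time have passed since $t_0$, so $|s|<10^{-3}$ and $|a-1|<10^{-2}$. Measure time from this moment. While (iv) applies and $t\le1$,
\[
s=s(0)e^{-t}-10^5(t-1+e^{-t})+o(1).
\]
So $s$ falls to $-4$ before $t=0.01$. Until then $|\dot a|\le13$, so $a>0.85$. After this, $s$ stays below $-4$ and $\dot a\le-11$ until $a=\frac12+\frac\eta4$. Since $u$ is bounded, $a$ reaches $\frac12$ within a further time $\eta$, with $s\le-4+o(1)$.

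For the next unit of time we have $u=0$, $s\le-1$ and $\dot a\le-a-2+o(1)$, which brings $a$ below $-1$. From then on $s\le o(1)$, so $a$ stays below $-\frac12$ and $u$ stays zero. Hence $(s,a,b,\tau,v)$ eventually stays within $o(1)$ of its rest value. Since Stage 4, the forcing of the memory has been $o(1)$, apart from a bounded forcing on an interval of length at most $\eta$. So the solution settles at $l'$.
\end{proof}

\subsection{Evaluating the feedback}

A \emph{circuit} is a map computed without feedback from affine operations and applications of $\sigma$. We call these applications \emph{gates}, and the number of gates is the \emph{size}. On a bounded set, a maximum of two numbers, a modulus or a truncation to an interval costs one gate. For $\chi\in[0,1]$ and $|w|\le L$, define the \emph{switch}
\begin{equation}\label{eq:switch}
[\chi:w]=L\sigma(w/L+2\chi-2)-L\sigma(-w/L+2\chi-2),
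\end{equation}
componentwise for vectors. It lies between $0$ and $w$, equals $0$ when $\chi=0$, and equals $w$ when $\chi=1$. Suppose that a scalar satisfies $|\dot w-A[\chi:\bar w-w]|\le\eta'$ with $A>0$, and that $\bar w$ lies in an interval $\mathcal I$ whenever $\chi>0$. Then
\begin{equation}\label{eq:hold}
\frac{d}{dt}\dist(w,\mathcal I)\le
\begin{cases}\eta'-A\dist(w,\mathcal I)&\text{if }\chi=1,\\ \eta'&\text{always.}\end{cases}
\end{equation}
The constants in $O(q)$ below are absolute.

\begin{lemma}\label{lem:table}
Let $Q\subset\R^5$ be a compact cube, $L_0>0$ and $0<\eta<1$. There are $d=O(q)$, a bounded circuit $H:\R^d\times\R^5\to\R^d$ of size $O(q)$, and $\eta'\in(0,\eta)$ with the following property. Suppose that $z:[0,t_*]\to Q$ is $L_0$-Lipschitz, that $|X(0)|\le\eta'$, and that $|\dot X+X-H(X,z)|\le\eta'$ on $[0,t_*]$. Then the vector $\hat F$ formed by the last $q+4$ components of $X$ satisfies $|\hat F(t)-F(z(t))|\le\eta$ for $\eta/2\le t\le t_*$.
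\end{lemma}

\begin{proof}
\emph{The table.} Let $D=q+9$, and let $\Gamma\subset\R^D$ be the graph of $F$ over $Q$. Choose $\varrho>0$ so that $3\varrho+|F(z)-F(z')|\le\eta/2$ whenever $z,z'\in Q$ and $|z-z'|\le10\varrho$. Since $\Gamma$ is compact and connected, the points of $\varrho\mathbb Z^D$ within distance $\varrho$ of $\Gamma$ form a finite connected subgraph of the lattice. Let $P_0,P_1,\dots,P_J=P_0$ be a closed walk through all of them. Label the $2D$ possible steps $e_1,\dots,e_{2D}$, and write $P_{j+1}-P_j=e_{i_j}$.

Let $T_1$ and $T_2$ be continuous piecewise affine functions of $r$ such that
\[
T_1(r)=(4D+3)(r-2i)-1,\qquad T_2(r)=e_i\qquad\text{for } r\in[2i,2i+1],\ 1\le i\le2D.
\]
Both can be formed from the gates $\sigma(r-i)$ with $2\le i\le4D$. The function $T_1$ maps each $[2i,2i+1]$ onto $[-1,4D+2]$. So we can put $r_J=\frac12$ and define $r_j\in(2i_j,2i_j+1)$ backwards by $T_1(r_j)=r_{j+1}$. Put $Y_j=(r_j,P_j)$ and
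\[
\mathcal T(r,P)=Y_0+\big[\sigma(r-1):(T_1(r),P+T_2(r))-Y_0\big].
\]
The constant $L$ in each switch is taken larger than the arguments that occur. The map $\mathcal T$ is a circuit of size $O(q)$. It has the periodic orbit $Y_0,\dots,Y_J$, whose indices we read modulo $J+1$, and it is constant near $Y_J$. Errors are therefore erased once in each period. So a sequence that starts near $Y_0$, and follows $\mathcal T$ with a small enough error at each step, stays as close as we wish to $(Y_j)$ for ever.

\emph{Scanning the table.} Fix, once and for all, a circuit $\Theta$ that is within $0.01$ of the vector field $(1-c_1^2-c_2^2)c+(-c_2,c_1)$ on $[-2,2]^2$. Write $Y=(r,P)$ and $P=(P^z,P^F)\in\R^5\times\R^{q+4}$. Consider
\begin{equation}\label{eq:table}
\begin{aligned}
\dot c&=\Omega\,\Theta(c), & \dot Y'&=A\,[\sigma(2c_2):\mathcal T(Y)-Y'],\\
\dot Y&=A\,[\sigma(-2c_2):Y'-Y],\qquad & \dot{\hat F}&=A\,[\chi_0:P^F-\hat F],
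\end{aligned}
\end{equation}
where $\chi_0=\sigma(2-|P^z-z|/(3\varrho))$. The initial state is $c=(0,-1)$, $Y=Y'=Y_0$, $\hat F=0$. We allow errors $\eta'$ in both the equations and the initial state. Choose $\Omega$ so that $\Delta:=4\pi(J+2)/\Omega\le\min\{\eta/2,\varrho/L_0\}$. Then choose $A$ large, and finally $\eta'$ small.

The variable $c$ stays in the annulus with radii $0.9$ and $1.1$, and it rotates with angular speed between $\Omega/2$ and $2\Omega$. In each upper half-turn, $\sigma(-2c_2)=0$ throughout and $\sigma(2c_2)=1$ for a time at least $1/(2\Omega)$. The reverse holds in each lower half-turn. By \eqref{eq:hold}, an upper half-turn keeps $Y$ fixed and sets $Y'$ to $\mathcal T(Y)$. A lower half-turn keeps $Y'$ fixed and sets $Y$ to $Y'$. Each component stays between its old and new values. All these statements hold up to errors $O(e^{-A/(2\Omega)}+\eta')$, with constants independent of $A$. By induction, $|P-P_j|\le\varrho$ during the $j$th upper half-turn, counted from zero, and $P$ is always within $3\varrho$ of $\Gamma$.

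\emph{The output.} Let $t\ge\Delta$ and consider the interval $[t-\Delta,t]$, on which $z$ moves by at most $\varrho$. If $\chi_0>0$ at a time in this interval, then $|P^z-z(t)|\le7\varrho$. Hence $|P^F-F(z(t))|\le\eta/2$, by the choice of $\varrho$. The interval also contains an upper half-turn for which $P_j$ is within $\varrho$ of $(z(t),F(z(t)))$, and $\chi_0=1$ throughout that half-turn. So \eqref{eq:hold} gives
\[
|\hat F(t)-F(z(t))|\le\eta/2+e^{-A/(2\Omega)}|\hat F(t-\Delta)-F(z(t))|+\eta'\Delta .
\]
On $[0,\Delta]$ we have $|\hat F|\le R$, again by \eqref{eq:hold}. By induction over successive intervals of length $\Delta$, the right side is at most $\eta$ and $|\hat F|\le R$ throughout.

Let $X$ be $(c,Y,Y',\hat F)$ minus its nominal initial value. Let $H$ be $X$ plus the right side of \eqref{eq:table}, with each component truncated at a level above the values that occur in this argument.
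\end{proof}

\subsection{The weight matrix}

The remaining constants are chosen in the order
\[
\eta;\qquad H,\ \eta';\qquad \eta'',\ h;\qquad K;\qquad \mu;\qquad \Lambda;\qquad \delta .
\]
Here $K$ and $\Lambda$ are large and the other numbers are small, each depending on those before it.

For each $l$, choose an inner product norm $\|\cdot\|_l$ and a closed ball $\mathcal B_l$ about $p_l$ in that norm, on which $\dot x=f(x)$ contracts distances at a positive rate. We take these balls to be disjoint. Fix $\eta$ so that Lemma~\ref{lem:ctrl} applies and solutions that settle at $l$ eventually satisfy
\begin{equation}\label{eq:near}
a\le-\tfrac12,\qquad b\le-\tfrac12,\qquad x\in\mathcal B_l .
\end{equation}
We also require \eqref{eq:near} to hold at all points within $\eta$ of $\mathbf r_l$.

Choose a box, containing all points within distance $2$ of the rest states, on whose boundary \eqref{eq:ctrl} points strictly inwards whenever $|u|\le R$ and $|\alpha|,|\beta|\le1$, even with errors of size one. This gives a cube $Q$ containing $z$ and a bound $L_0$ on the speed of $z$. Take $H$ and $\eta'$ from Lemma~\ref{lem:table}. In the same way, the equation
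\begin{equation}\label{eq:X}
\dot X=-X+u_X,\qquad |u_X|\le\sup|H|,
\end{equation}
has such a box, and a speed bound $L_1$. Put $h=\min\{\eta/8,\eta'/(6L_1)\}$. By Stage 1, we can choose $\eta''\le\eta'/4$ so that any function satisfying (i)--(iii) with $\eta''$ in place of $\eta$, and with $s_0=0$, stays within $\eta/4$ of $\mathbf r_k$.

Write $Z=(s,a,b,\tau,v,x,X)$. The ideal controls are
\begin{equation}\label{eq:ideal}
u=[\chi:\hat F_R],\qquad u_X=[\chi:H(X,z)],\qquad \chi=\sigma\big((a-\tfrac12)/h\big).
\end{equation}
Here $\hat F_R$ is $\hat F$ truncated to $[-R,R]$, and the two switches use $L=R$ and $L=\sup|H|$. This is a circuit in $(a,z,X)$ with $n_g=O(q)$ gates. We call the gates that appear in these two switches through \eqref{eq:switch} the \emph{output gates}. When $a\le\frac12$, their arguments are at most $-1$.

Number the gates so that the argument $\ell_i$ of gate $i$ is affine in $(a,z,X)$ and in the values of earlier gates. Replace the value of gate $i$ everywhere by $\phi(g_i)$, and put
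\begin{equation}\label{eq:fast}
\mu\dot g_i=-g_i+K(\ell_i-\phi(g_i)),\qquad \alpha=2\phi(\Lambda a)-1,\qquad \beta=2\phi(\Lambda b)-1 .
\end{equation}
Equations \eqref{eq:ctrl} and \eqref{eq:X}--\eqref{eq:fast} now form an autonomous system for $(Z,g)$.

Each variable $w$ of this system satisfies $\dot w=-w+P_w$. Here $P_w$ is affine in the variables other than $x$, and in $\phi(\Lambda a)$, $\phi(\Lambda b)$, $\phi(g_i)$ and $\phi(x_i)$. As cells we take the components of $x$, together with
\[
y_0=\delta^{-1}+\zeta_0,\qquad y_s=\theta+\delta s,\qquad y_w=\Lambda_ww,\qquad y_w'=\theta+\delta^{1/2}(w+\delta^{1/4}\zeta_w)
\]
for $w\in\{a,b,\tau,v,X_i,g_i\}$. We set $\Lambda_a=\Lambda_b=\Lambda$ and $\Lambda_w=1$ otherwise, and the new variables obey $\dot\zeta=-\zeta$. This is an affine change of the coordinates $(Z,g,\zeta)$, and there are $n=m+O(q)$ cells. The new cells satisfy
\[
\dot y_0=-y_0+\delta^{-1},\quad \dot y_s=-y_s+\theta+\delta P_s,\quad \dot y_w=-y_w+\Lambda_wP_w,\quad \dot y_w'=-y_w'+\theta+\delta^{1/2}P_w .
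\]
In each $P$, replace linear occurrences of $s$ by $4\epsilon\delta^{-1}(\phi(y_s)-\frac12)$, and linear occurrences of $w$ by $4\epsilon\delta^{-1/2}(\phi(y_w')-\frac12)$. Then multiply the constant term in the equation of every cell by $\phi(y_0)/\phi(\delta^{-1})$. The result has the form \eqref{eq:ctrnn}. Call its weight matrix $W_\delta$.

By \eqref{eq:lin}, the first replacements change the vector field in the coordinates $(Z,g,\zeta)$ by an amount that tends to zero with $\delta$, in $C^1$ on bounded sets. So does the last, because $\phi(y_0)/\phi(\delta^{-1})-1$ and its derivative are exponentially small in $1/\delta$.

The controls still obey their bounds after $\sigma$ is replaced by $\phi$. So the boxes chosen above, together with $|g_i|\le K(\sup|\ell_i|+2)$ and $|\zeta|\le1$, form a box $\mathcal D$ on whose boundary the vector field points strictly inwards. From now on, $\delta$ is small and $W$ lies in a small neighbourhood of $W_\delta$, depending on $\delta$. On $\mathcal D$, system \eqref{eq:ctrnn} is then the system for $(Z,g,\zeta)$ plus a perturbation whose supremum and Lipschitz constant are as small as we wish. In particular, $\mathcal D$ is forward invariant.

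\subsection{Trajectories are \texorpdfstring{$\eta$}{eta}-solutions}
\label{app:track}

Let $g^*(Z)$ be the equilibrium of the cascade \eqref{eq:fast} with $Z$ frozen. Its Lipschitz constant, and the bound on the speed of $Z$ in $\mathcal D$, do not depend on $\mu$, $\Lambda$ or $\delta$. Since $\phi$ is monotone, the quantities $E_i=|g_i-g_i^*(Z)|$ satisfy
\[
\mu\dot E_i\le-E_i+C_K\Big(\mu+\sum_{j<i}E_j\Big),
\]
with $C_K$ independent of $\mu$, $\Lambda$ and $\delta$. By induction on $i$, every trajectory in $\mathcal D$ has $E_i=O(\mu)$ for $t\ge\sqrt\mu$. By Lemma~\ref{lem:gate}, for large $K$ the numbers $\phi(g_i^*(Z))$ are uniformly close to the values of the gates in \eqref{eq:ideal}.

So for $t\ge\sqrt\mu$, conditions (ii) and (iii) hold with $\eta''$ in place of $\eta$, and \eqref{eq:X} holds with error at most $\eta''$. In these statements $u$ and $u_X$ denote the ideal values \eqref{eq:ideal}. Also, since $\bar g(\ell)\le K\ell$,
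\begin{equation}\label{eq:closed}
g_i\le-2K/3\quad\text{for every output gate, whenever $t\ge\sqrt\mu$ and $a\le\tfrac12$.}
\end{equation}

Call a point of $\mathcal D$ \emph{admissible for $(k,s_0)$} if $|X|\le\eta'/3$ and $(s,a,b,\tau,v,x)$ is within $\eta/2$ of $(s_0,-1,-3,0,0,p_k)$. We claim that its trajectory, from time $\sqrt\mu$ on, is an $\eta$-solution from $(k,s_0)$. Before that time $Z$ moves by $O(\sqrt\mu)$, so (i) holds and $|X(\sqrt\mu)|\le\eta'/2$. It remains to check (iv).

Until $t_0$ we have $u_X=0$, so $|X|\le\eta'/2$. By \eqref{eq:cross} and the choice of $h$, at time $t_0+3h$ we have $\chi=1$ and $|X|\le\eta'$. If $t$ is as in (iv), then $\chi=1$ on all of $[t_0+3h,t]$. Since $3h+\eta/2\le\eta$, Lemma~\ref{lem:table} gives $|\hat F(t)-F(z(t))|\le\eta$. In particular $u(t)=\hat F(t)$, and (iv) follows.

\subsection{Existence of the sinks}

Let $\mathcal N_l$ be the convex subset of $\mathcal D$ on which \eqref{eq:near} holds and $g_i\le-K/2$ for all output gates. Let $(\tilde Z,\tilde g,\tilde\zeta)$ be the difference of two trajectories in $\mathcal N_l$, at first for the unperturbed system. Put
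\[
\|\tilde Z\|=\max\{12|\tilde s|,|\tilde a|,|\tilde b|,|\tilde\tau|,|\tilde v|,\|\tilde x\|_l,|\tilde X|\}.
\]
For large $\Lambda$, the functions $\alpha$ and $\beta$ have Lipschitz constant at most $\frac12$ on $\mathcal N_l$. Only the output gates act on $Z$. Therefore
\[
\frac{d}{dt}\|\tilde Z\|\le-c_0\|\tilde Z\|+C_1e^{-K/(2\epsilon)}|\tilde g|,\qquad
\mu\frac d{dt}|\tilde g_i|\le-|\tilde g_i|+C_1K\Big(\|\tilde Z\|+\max_{j<i}|\tilde g_j|\Big),
\]
where $c_0>0$ and $C_1\ge1$ do not depend on $K$, $\mu$ or $\Lambda$. Take $K$ so large that $C_1e^{-K/(2\epsilon)}(4C_1K)^{n_g}\le c_0/2$. By considering which term attains the maximum, we see that the norm
\[
\max\Big\{\|\tilde Z\|,\ |\tilde\zeta|,\ \max_i\,(4C_1K)^{-i}|\tilde g_i|\Big\}
\]
decays at an exponential rate of at least $\min\{c_0/2,1,1/(2\mu)\}$. A perturbation with a small enough Lipschitz constant preserves exponential decay.

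So any two trajectories that stay in $\mathcal N_l$ approach each other exponentially. Applying this to a trajectory and its time translates shows that each such trajectory converges to an equilibrium, and that the equilibrium is unique in $\mathcal N_l$.

Such a trajectory exists. Start in $\mathcal D$ with $Z=(\mathbf r_l,0)$. By the choice of $\eta''$, the trajectory stays within $\eta/4$ of $\mathbf r_l$, with $|X|\le\eta'/4$. By \eqref{eq:closed} it stays in $\mathcal N_l$ after time $\sqrt\mu$, and its limit $\xi_l$ is an interior point of $\mathcal N_l$. Thus $\xi_l$ is exponentially stable. By \eqref{eq:near} and \eqref{eq:closed}, every trajectory that settles at $l$ converges to $\xi_l$.

For $\phi_S$ this shows that $\xi_l$ is a sink. For $\phi_P$ we must also avoid the corners. On each closed box on which $\phi$ is affine and $y_0\ge\theta+2\epsilon$, the equilibrium equation is linear. For generic $W$ it has a unique solution, which is rational in $W$. No component of this solution is constant, since $y_i=w_{i0}$ when all other columns of $W$ vanish. So corners are avoided outside a proper algebraic set of matrices. Removing this set leaves a non-empty open set $W_{\mathrm{ex}}$.

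\subsection{Connections and almost completeness}

Take a point of $B_\delta(\xi_k)$, and let $\delta s_0$ be its displacement in the cell $y_s$, so that $|s_0|<1$. In the coordinates $(Z,g,\zeta)$ it differs from $\xi_k$ by $s_0$ in the variable $s$, and by $O(\delta^{1/4})$ in all the others. So it is admissible for $(k,s_0)$.

By Lemma~\ref{lem:ctrl}, its trajectory stalls, or converges to $\xi_k$, or converges to some $\xi_l$ with $k\to l$. A stalled trajectory converges to none of the $\xi_l$, by \eqref{eq:near}. All points of $B_{0.9\delta}(\xi_k)$ return to $\xi_k$. If $k\to l$, then displacing $y_s$ by $\delta s_l<\delta$ leads to $\xi_l$. So $G$ is realised, with thresholds in $[0.9\,\delta,\delta)$. The $x$-components of the sinks lie in the disjoint balls $\mathcal B_l$, which do not depend on $\delta$.

It remains to show that the points whose trajectories stall form a null set. Suppose that $|a|\le\frac18$ and $|\dot a-\alpha|\le\frac14$ from some time on. If $\alpha\ge\frac12$ at one such time, then $\dot a\ge\frac14$ for ever after, because $\alpha$ is a non-decreasing function of $a$. This is impossible, and so is $\alpha\le-\frac12$. The same applies to $b$. So a stalled trajectory eventually stays in the compact set
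\[
\mathcal K=\{y\in\mathcal D:\ \min(|\alpha|,|\beta|)\le\tfrac12\}.
\]

The divergence of \eqref{eq:ctrnn} is $-n+\sum_iw_{ii}\phi'(y_i)$. In $W_\delta$, the cells $y_a$ and $y_b$ have self-weight $2\Lambda$. The two cells of each gate have self-weights $-K/\mu$ and $4\epsilon(1-1/\mu)$. The memory cells have self-weights $M_{ii}$, and all other self-weights are non-negative. So the self-weights are bounded below independently of $\Lambda$ and $\delta$, and this remains true near $W_\delta$. Where $|\alpha|<\frac34$ we have $\phi'(y_a)\ge7/(64\epsilon)$, and likewise for $\beta$ and $y_b$. For large $\Lambda$, the divergence is therefore at least one on a neighbourhood of $\mathcal K$.

Let $\mathcal E$ be the compact set of points whose forward orbits stay in $\mathcal K$. Liouville's formula gives $\vol\Phi_1(\mathcal E)\ge e\vol\mathcal E$. For $\phi_P$, apply the formula to mollifications of $\phi_P$. These obey the same bound on the divergence, and their time-one maps eventually send $\mathcal E$ into any given neighbourhood of the compact set $\Phi_1(\mathcal E)$.

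Since $\Phi_1(\mathcal E)\subset\mathcal E$, it follows that $\vol\mathcal E=0$. The points whose trajectories stall lie in $\bigcup_{j\ge0}\Phi_{-j}(\mathcal E)$, which is null because each $\Phi_{-j}$ is Lipschitz. This proves Proposition~\ref{prop:main}.\qed

\section{Proof of Theorem~\ref{thm:four}}
\label{app:four}

Put $x_i=(y_i-\theta+2\epsilon)/(4\epsilon)$, $\vartheta=(\theta-2\epsilon)/(4\epsilon)$, $d=\delta/(4\epsilon)$ and $\omega=w/(4\epsilon)$. Then
\[
\dot x_i=-x_i-\vartheta+\sum_j\omega_{ij}\sigma(x_j),
\]
and the balls have radius $d$. Write $\omega_s=S$ and $\omega_p=\vartheta-\gamma$. We use the open set given by
\[
S>S_0,\qquad 0.9d<\gamma<0.95d,\qquad -3d<\omega_t-\vartheta<-2d,\qquad -2S^{3/2}<\omega_m<-S^{3/2}.
\]
The large constant $S_0$, and the implied constants below, depend only on $\vartheta$ and $d$.

Let $\xi_k$ have components $\omega_{jk}-\vartheta$. These equal $S-\vartheta$ for $j=k$, equal $-\gamma$ if $k\to j$, and are less than $-2d$ otherwise. On the convex set $\mathcal R_k=\{x_k\ge1,\ x_j\le0\text{ for }j\ne k\}$ the system is $\dot x=\xi_k-x$. So $\xi_k$ is a sink and attracts all of $\mathcal R_k$.

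Take a point of $B_d(\xi_k)\setminus\mathcal R_k$. It has $x_l>0$ for some $l$ with $k\to l$. The displacement of cell $l$ exceeds $0.9d$, so every other displacement is smaller than $d/2$. Hence $x_j(0)<-0.4d$ for all $j\ne k,l$. We solve the equations for $x_k$ and $x_l$ on the assumption that these other cells stay negative, and then verify the assumption. The equations are
\[
\dot x_k=-x_k-\vartheta+S\sigma(x_k)+\omega_m\sigma(x_l),\qquad
\dot x_l=-x_l-\vartheta+S\sigma(x_l)+\omega_p\sigma(x_k).
\]
Let $t_1\in[0,\infty]$ be the first time at which $x_l\ge1$, and put
\[
x^*=\frac{\gamma}{S-1},\qquad J(t)=\int_0^te^{t'-t}\min\{\sigma(x_k),\sigma(x_l)\}\,dt'.
\]

While $x_k\ge1$ and $0\le x_l\le1$, we have $\dot x_l=(S-1)(x_l-x^*)$. So before $t_1$, and as long as $x_k\ge1$, we have $J\le x^*+1/(S-1)$. This gives
\[
x_k\ge S-\vartheta-d-2S^{3/2}J\ge S/2 .
\]
Hence $x_k\ge S/2$ up to time $t_1$. There are three cases.
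\begin{itemize}
\item If $x_l(0)<x^*$, then $x_l$ becomes negative, and the trajectory enters $\mathcal R_k$.
\item If $x_l(0)=x^*$, then $x_l$ is constant, and the trajectory converges to none of the $\xi_j$.
\item If $x_l(0)>x^*$, then $t_1<\infty$. Afterwards $x_l\ge1$, since $\dot x_l\ge S-O(1)$ at $x_l=1$. So $\dot x_k\le-x_k-\vartheta+S-S^{3/2}$, with $x_k(t_1)\le2S$. Within a time $O(S^{-1/2})$, the variable $x_k$ becomes negative and stays so, and the trajectory enters $\mathcal R_l$.
\end{itemize}

In every case $J=O(S^{-1/2})$ at all times, and at each time one of $\sigma(x_k)$ and $\sigma(x_l)$ equals one. All off-diagonal weights are at most $\omega_p$. So for $j\ne k,l$,
\[
\dot x_j\le-x_j-\gamma+\omega_p\min\{\sigma(x_k),\sigma(x_l)\}.
\]
It follows that $x_j\le-0.4d+|\omega_p|J<0$, which verifies the assumption. This estimate allows both $k\to j$ and $l\to j$, so it covers $\Delta$-cliques.

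Thus, for $l\neq k$, the basin of $\xi_l$ meets $B_d(\xi_k)$ exactly in the cap $\{x_l>x^*\}$ if $k\to l$, and not at all otherwise. The rest of the ball, apart from finitely many hyperplanes, lies in the basin of $\xi_k$. In the scaled variables each threshold is $\gamma+x^*$, which lies in $(0.9d,d)$ for large $S_0$.\qed

\end{document}
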